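# A Cube-Root Law for Triangle Counting in Random-Order Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

In streaming triangle counting, the $m$ edges of a graph arrive one at a time and the goal is to estimate its number $T$ of triangles in small space. Let $\Delta_E$ and $\Delta_V$ be the largest numbers of triangles sharing an edge and a vertex. In adversarial order, the one-pass complexity is known to be $\widetilde\Theta\big(\frac mT(\Delta_E+\sqrt{\Delta_V})\big)$. In random order with constant failure probability, to our knowledge even $\widetilde O(m/T)$ space had not been ruled out.

We prove that one pass in random order requires
$$\widetilde\Omega\Big(\frac mT\,\Delta_V^{1/3}\Big)$$
bits whenever $\Delta_V\le\min(T,m/T)^{c}$, for a small absolute constant $c>0$. The bound holds for arbitrary algorithms, even if $T$ is known up to a constant factor and no two triangles share an edge. An algorithm matches it on graphs of maximum degree at most $m/T$, a class that contains our hard instances. In this range, random order therefore removes the dependence on $\Delta_E$ and replaces the square root by exactly a cube root. Our main tool is a general theorem on planted subgraphs, proved by assigning each edge a *lifetime* in the memory of an arbitrary algorithm.

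## 1 Introduction

The *triangle counting problem* asks for the number $T$ of three-cycles in a simple graph with $m$ edges. It underlies the clustering coefficient and other network statistics, and it is a standard test case for graph streaming.

For one pass in adversarial order the problem is settled. Jayaram and Kallaugher [JK21] achieve space $\widetilde O\big(\frac mT(\Delta_E+\sqrt{\Delta_V})\big)$, and both terms are necessary [BOV13, KP17]. Here $m/T$ is the cost of counting disjoint triangles, and the second factor is the price of their overlap.

Much less is known when the edges arrive in uniformly random order. McGregor and Vorotnikova [MV20] gave a one-pass algorithm with space $\widetilde O(m/\sqrt T)$. Etgar, Gilbert, Liu and McGregor [EGLM26a] reached this bound for $T\le m$, in expectation and with $O(\log\log n)$ passes, without prior knowledge of $T$. There is a matching lower bound for $T\le\sqrt m$ [MV20]. As restated in [EGLM26a, Section 5], however, it concerns algorithms that fail with probability $m^{-4}$. Such algorithms must handle very atypical orderings, which an algorithm with success probability $2/3$ may ignore.

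This leaves a basic question. *On a typical ordering, does overlap between triangles cost anything, and if so, how much?*

### 1.1 Our Results and Technical Overview

**Theorem 1.1 (Main Result).** *There is an absolute constant $c>0$ such that the following holds whenever $3\log_2m\le\Delta\le\min(\tau,m/\tau)^c$. Consider graphs with $m$ edges, between $\tau/2$ and $5\tau$ triangles, $\Delta_V\le\Delta$, and maximum degree at most $m/\tau$. For any fixed $\varepsilon\le1/2$, the space needed to $(1\pm\varepsilon)$-approximate $T$ with probability $2/3$, in one pass over a random-order stream, is*
$$\widetilde\Theta\big(m\Delta^{1/3}/\tau\big).$$
*The lower bound holds even when $\Delta_E=1$.*

The lower bound (Theorem 5.1) is our main contribution. The algorithm (Theorem 4.1) shows that its exponent is correct. Adding a simpler bound for graphs with many triangles (Theorem 3.2) covers every polynomial value of $T$.

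**Corollary 1.2.** *For every $0<a<3/2$ there is $b>0$ such that one-pass random-order triangle counting with constant error, on graphs with $T=\Theta(m^a)$, requires $\Omega\big(m^b\max(1,m/T)\big)$ bits.*

Our proof gives $c=1/1200$, which we have not optimized. We do not determine the complexity for larger $\Delta_V$, for several passes, or as a function of $m$ and $T$ alone.

**Where the cube root comes from.** Cut the stream into $B$ blocks, sample fresh vertices in each block, and keep their edges until the block ends. Shorter blocks let the memory be reused more often. But a vertex in $\Delta$ triangles has only about $\Delta/B^3$ of them inside a given block. The best choice is $B=\Delta^{1/3}$.

**Planting a subgraph.** For the lower bound we hide a small graph $H$ among random edges. Let $t_v$ be the number of triangles of $H$ at $v$. We show that an $S$-bit algorithm detects $H$ with advantage
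$$O\Big(\frac Sm\Big(1+\sum_v t_v^{2/3}\Big)\Big).$$
Charging each triangle separately would give $\sum_vt_v$, and hence only $\Omega(m/T)$. To do better we must account for how long edges are kept. A blackboard protocol never forgets, so we analyze the algorithm directly.

**Lifetimes and lists.** An arbitrary algorithm need not store edges. We use likelihood ratios to define when an edge *dies*, and show that a dead planted edge can be replaced by a random one. Each memory state also has a *list* of the edges whose arrival would noticeably affect its future. Detection essentially requires a listed edge that closes a planted wedge. For any $\theta$, this can happen at $v$ in two ways.

- Some list predicts a $\theta$ fraction of the neighbors of $v$. Many of them must have been remembered for about $\theta m$ steps, which has probability $O(\theta^{-2}S/m)$.
- No list does. Then each remembered edge serves only a $\theta$ fraction of its wedges, and the probability is $O(\theta t_vS/m)$.

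Taking $\theta=t_v^{-1/3}$ gives $t_v^{2/3}$.

## 2 Preliminaries

### 2.1 Definitions and Problem Statement

The input is a simple graph whose edges arrive in uniformly random order. The algorithm knows $m$, vertex names have $O(\log m)$ bits, and $m$ is sufficiently large. Success probability is over the order and the algorithm's coins. Space is measured in bits, in the worst case, and a tilde hides powers of $\log m$. We write $t_e$ and $t_v$ for the numbers of triangles containing an edge $e$ and a vertex $v$.

**Definition 2.1.** An *$S$-bit program* reading $e_1,\dots,e_m$ has a fixed initial state $M_0$ and states $M_i=F_i(M_{i-1},e_i)$. The functions $F_i$ are arbitrary and each takes at most $2^S$ values.

Fixing the coins of an algorithm gives such a program. To show that two input distributions cannot be distinguished, it therefore suffices to consider programs.

We write $\mathrm{TV}$ for total variation distance and measure information in nats. For finite measures, let $\mathrm{Hel}^2(\rho,\sigma)=\sum_x(\sqrt{\rho(x)}-\sqrt{\sigma(x)})^2$. Then $\mathrm{Hel}$ is a metric that obeys data processing. Its square is subadditive under sums of measures, at most $\|\rho-\sigma\|_1$, and at most $\mathrm{KL}(\rho\|\sigma)$ for probability measures.

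### 2.2 Related results

The closest results are [JK21, KP17] in adversarial order and [MV20, EGLM26a] in random order. The threshold algorithm of [EGLM26b] uses one random-order pass and $\widetilde O(m/T^{1/3})$ space without knowing $T$, provided $\Delta_E\le T^{2/3}$. Our algorithm combines vertex sampling [KP17, JK21], a heavy-edge oracle [MV20], and multinomial segmentation of the stream [EGLM26a].

Lemma 5.3(a) is the information inequality behind lower bounds for the coin and needle problems [BGW20, BGL+24]. Garg, Hastings, Pabbaraju and Sharan [GHPS26] prove memory bounds for planted structures in streams of independent vectors. Separating a few remembered inputs from a nearly uniform remainder is in the spirit of presampling [Unr07] and of the truncation argument in [Raz16]. The warmup below applies known methods, which are credited there.

## 3 Warmup

### 3.1 Sampling With and Without Replacement

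Let $M_m'$ be the final state of a program on independent uniform items. On any other input distribution, the chain rule and data processing give
$$\mathrm{KL}(M_m\,\|\,M'_m)\le\sum_i\mathbb E\,\chi^2\big(\text{law of }e_i\text{ given }M_{i-1}\,\big\|\,\text{uniform}\big).\tag{1}$$
The following is a form of the streaming switching lemma [JT19, Din20, SOS20].

**Lemma 3.1.** *An $S$-bit program distinguishes $m\le N/2$ uniform draws from an $N$-element set, made with or without replacement, with advantage at most $\sqrt{m(S+\ln(N+1))/N}$.*

*Proof.* Let $Y$ be the indicator vector of the first $i$ draws without replacement, and let $u_\mu=\mathbb E[Y\mid M_i=\mu]-\mathbb EY$. The next $\chi^2$ term in (1) is $N\|u_\mu\|^2/(N-i)^2\le4\|u_\mu\|^2/N$.

The law of $Y$ is a product measure conditioned on an event of probability at least $1/(N+1)$. By Jensen's inequality and Hoeffding's lemma,
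$$\Pr[M_i=\mu]\exp(4\|u_\mu\|^2)\le\mathbb E\exp\langle4u_\mu,Y-\mathbb EY\rangle\le(N+1)\exp(2\|u_\mu\|^2).$$
Hence $2\,\mathbb E\|u_{M_i}\|^2\le S+\ln(N+1)$. Apply (1) and Pinsker's inequality. ∎

### 3.2 Graphs with Many Triangles

The next bound follows the Max-Cut argument of Kapralov, Khanna and Sudan [KKS15].

**Theorem 3.2.** *Let $\omega(1)\le\tau\le m^{3/2}/100$. Distinguishing triangle-free graphs from graphs with $\Theta(\tau)$ triangles, with probability $2/3$ in one random-order pass, requires $\Omega(\sqrt m/\tau^{1/3})-O(\log m)$ bits.*

*Proof.* Let $n$ be the least even integer above $m/\tau^{1/3}$. A uniformly random $m$-edge graph on $n$ vertices has $\Theta(\tau)$ triangles with probability $1-o(1)$. Compare it with $m$ random edges across a random balanced cut $x\in\{\pm1\}^n$. By Lemma 3.1 we may draw both streams with replacement, at a cost of $O(\sqrt{m(S+\log n)}/n)$.

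In the bipartite stream, given the state $\mu$, the next edge has density $(1-1/n)(1-\mathbb E[x_ux_v\mid\mu])$ relative to uniform. The level-2 inequality [O'D14, Section 9.5] says that a function $\{\pm1\}^n\to[0,1]$ of mean $\alpha$ has level-2 Fourier weight $O(\alpha^2\log^2(2/\alpha))$. Apply it to $\mathbf 1[x\text{ balanced}]\Pr[\mu\mid x]$, whose mean is at least $\Pr[\mu]/(n+1)$. Averaging over $\mu$ gives
$$\mathbb E\sum_{u<v}\mathbb E[x_ux_v\mid M_i]^2=O((S+\log n)^2).$$
So the right side of (1) is $O(m(S+\log n)^2/n^2)$. Constant advantage forces $S+\log n=\Omega(n/\sqrt m)$. ∎

This exceeds $m/\tau$ only for $\tau\gg m^{3/4}$. The argument lets the whole memory be spent on one secret. In Section 5 the planted graph is far smaller than the memory, and we must show that the algorithm cannot concentrate on it.

## 4 One Pass Algorithm

**Theorem 4.1.** *There is a constant $C_0$ such that the following holds for $1\le\Delta\le(\varepsilon/C_0)^2\tau$ and $\varepsilon\le 1$. On graphs with $T\le\tau$, $\Delta_V\le\Delta$ and maximum degree at most $d$, one random-order pass and $\widetilde O\big(\varepsilon^{-4}(m\Delta^{1/3}/\tau+d)\big)$ bits suffice to estimate $T$ within $\pm\varepsilon\tau$ with probability $2/3$.*

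Set
$$\gamma=\frac{\varepsilon}{C_0},\qquad B=\lceil\Delta^{1/3}\rceil,\qquad\sigma=\sqrt{\Delta/\gamma}+\frac{100\ln m}{\gamma^2},\qquad q=\frac{B^2+\sigma}{\gamma^2\tau}.$$
If $q\ge1$, then $\Delta\le\gamma^2\tau\le B^2+\sigma$. This forces $\tau=O(\gamma^{-4}\log m)$, so we can store the whole graph. Assume $q<1$.

> **Blocks**
>
> 1. Split the stream into $B$ *blocks* followed by a *tail*, with lengths drawn from $\mathrm{Mult}\big(m;\frac{1-\gamma}B,\dots,\frac{1-\gamma}B,\gamma\big)$.
> 2. In each block, sample vertices with probability $q$, using a fresh $\Theta(\log m)$-wise independent hash function. Store the block's edges at sampled vertices until the block ends. When an edge closes a stored wedge centered at a sampled vertex $x$, record that the triangle is *caught at $x$*.
> 3. In the tail, store all edges at vertices of caught triangles. Call an edge *heavy* if at least $\gamma^2\sigma$ of its triangles have their other two edges in the tail, and *light* otherwise.
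> 4. For a triangle $\triangle$ with no tail edge, call a corner *good* if both of its edges are light. Let $c(\triangle)$ be the number of good corners. Output the sum $X$ of $3B^2/(q\,c(\triangle))$ over triangles caught at a good corner.

With these lengths, each edge chooses its segment independently [EGLM26a, Section 3.3].

### 4.1 Correctness

Let $T'$ count the triangles with a good corner.

**Lemma 4.2.** *With probability $0.9$, every light edge has $t_e\le2\sigma$ and $T-T'=O(\gamma T)$.*

*Proof.* The count in Step 3 is distributed as $\mathrm{Bin}(t_e,\gamma^2)$. By the Chernoff bound, with probability $1-o(1)$ all light edges have $t_e\le2\sigma$ and all heavy edges have $t_e\ge\sigma/2$. A vertex $x$ then meets at most $4t_x/\sigma$ heavy edges. So at most $\sum_x8t_x^2/\sigma^2\le24T\Delta/\sigma^2\le24\gamma T$ triangles have two heavy edges. The expected number of triangles with a tail edge is at most $3\gamma T$, and Markov's inequality finishes the proof. ∎

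**Lemma 4.3.** *Given a set of tail edges as in Lemma 4.2, $\mathbb EX=T'$ and $\mathrm{Var}\,X=O(\gamma^2\tau^2)$.*

*Proof.* A triangle is caught at $x$ exactly when its edges share a block, the edge opposite $x$ comes last, and $x$ is sampled in that block. This has probability $q/(3B^2)$, which gives the mean. The pairs of good corners that can have positive covariance are as follows.

| Pair of good corners | Number of pairs | Covariance at most |
|---|---|---|
| identical | $O(T)$ | $3B^2/q$ |
| same vertex, two triangles sharing an edge | $O(T\sigma)$ | $9/q$ |
| different vertices, two triangles sharing an edge | $O(T\Delta)$ | $9$ |
| same vertex, edge-disjoint triangles | $O(T\Delta)$ | $1/(qB)$ |

In the second and third rows, five edges must share a block, which has probability $B^{-4}$. In the second row the shared edge contains the corner, so it is light. In the last row, correlation arises only when both triangles fall in the same block. The total is $O\big(\tau(B^2+\sigma+\Delta/B)/q+\tau\Delta\big)=O(\gamma^2\tau^2)$. ∎

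By Chebyshev's inequality, $|X-T|\le\varepsilon\tau$ with probability $0.8$ if $C_0$ is large.

### 4.2 Space complexity

We have $q=O(\gamma^{-4}B^2\log m/\tau)$. A sum of $\Theta(\log m)$-wise independent variables in $[0,d]$ with mean $\mu$ is $O(\mu+d\log m)$ with probability $1-m^{-2}$ [SSS95]. So with high probability every block stores $O(qm/B+d\log m)$ edges.

The expected number of caught triangles is at most $qT/B^2=O(\gamma^{-4}\log m)$, and each causes at most $3d$ tail edges to be stored. Aborting when these bounds are exceeded by a large constant factor adds at most $0.1$ to the failure probability. This proves Theorem 4.1. ∎

**Remark 4.4.** Some dependence on $d$ is necessary. For $\tau=m^a$ with $a>3/4$, the random graph in Theorem 3.2 has $\Delta_V=\Theta(\tau/n)$. That theorem then gives $\Omega(m\sqrt{\Delta_V}/\tau)$.

## 5 Lower Bound on Random-Order Triangle Estimation

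**Theorem 5.1 (Data Stream Lower Bound).** *Let $t\ge1$ be an integer with $(t\log_2m)^{1200}\le\min(\tau,m/\tau)$. Suppose a one-pass random-order algorithm distinguishes $T=(1+o(1))\tau$ from $T=(4+o(1))\tau$ with probability $2/3$, on graphs with $\Delta_E=1$, $\Delta_V\le3t\log_2m$ and maximum degree at most $m/\tau$. Then it uses $\Omega(mt^{1/3}/\tau)$ bits.*

Theorem 1.1 follows by taking $t=\lfloor\Delta/(3\log_2m)\rfloor$ here, and using $5\tau$ and $\varepsilon/10$ in Theorem 4.1.

We first state the planting theorem. Fix $n$, and put $N=\binom n2$ and $D=2m/n$. Given a graph $H$, choose independent uniformly random injections $z:V(H)\to[n]$ (the *labels*) and $\pi:E(H)\to[m]$ (the *positions*).

For $F\subseteq E(H)$, let $Q_F$ be the following joint law of $z$, $\pi$ and a stream. We set $e_{\pi(f)}=z(f)$ for $f\in F$, and all other $e_i$ are independent uniform edges on $[n]$. Write $P=Q_\emptyset$ and $Q=Q_{E(H)}$.

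**Theorem 5.2 (Planting).** *Let $H$ have at most $K$ vertices and at most $K$ edges, where $K\ge\ln m$. Suppose $K^{100}\le D\le3K^{100}$ and $K^{120}\le S\le m/K^{120}$. For every $S$-bit program, the laws of $M_m$ under $P$ and $Q$ have total variation distance*
$$O\Big(\frac Sm\Big(1+\sum_{v\in V(H)}t_v^{2/3}\Big)\Big),$$
*where $t_v$ counts triangles of $H$ and the implied constant is absolute.*

### 5.1 From Planting to Counting

*Proof of Theorem 5.1, assuming Theorem 5.2.*

**The gadget.** We use the construction of Ruzsa and Szemerédi [RS78]. Let $U$ consist of the $t$ smallest nonnegative integers whose ternary digits are all $0$ or $1$. These are less than $3t^2$, and $a+a'=2a''$ holds in $U$ only if $a=a'=a''$.

Let $H$ have three copies of $\mathbb Z_{6t^2+1}$ as its vertex set, and let it be the union of the triangles $(x,x+a,x+2a)$ with $a\in U$. These are its only triangles. Each edge lies in one of them and each vertex in $t$. If $h\le21t^3$ is the number of edges, then $H$ has $h/3$ triangles and $\sum_vt_v^{2/3}=h/t^{1/3}$.

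**The inputs.** Set
$$K=\max(h,\lceil\ln m\rceil),\qquad n=\lfloor m/K^{100}\rfloor,\qquad g=\lceil3\tau/h\rceil.$$
The hypothesis gives $K^{400}\le\min(\tau,m/\tau)$. Draw $m$ *background* edges without replacement. Then overwrite $jh$ random distinct positions with the edges of $j$ independently labelled copies of $H$, where $j\in\{g,4g\}$.

Call each copy and each background edge a *source*. The following expected counts are all $o(1)$:

- pairs of vertices supplied by two sources, $O(\tau D/n)$;
- triangles with two edges from one copy and the third from another source, $O(\tau KD/n)$;
- triangles with three different sources, at least one a copy, $O(\tau D^2/n)$;
- pairs of background triangles sharing a vertex, $O(D^6/n)$.

The expected number of background triangles is $O(D^3)=o(\tau)$. Since $jK/n\le1/2$, with probability $1-o(1)$ no vertex lies in more than $2\log_2m$ copies. With the same probability all background degrees are at most $2D$.

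So with probability $1-o(1)$ the stream is a simple graph that meets all the promises and has $(1+o(1))jh/3$ triangles. Its law is invariant under permuting positions, so given the graph, the order is uniform. A correct algorithm therefore distinguishes $j=g$ from $j=4g$ with advantage $1/3-o(1)$.

**The hybrid.** Suppose it uses at most $S=\lfloor c_1mt^{1/3}/\tau\rfloor$ bits, for a small constant $c_1$. Conditioned on the copies and their positions, it is a program reading the background. By Lemma 3.1, drawing the background with replacement changes its advantage by $O(D\sqrt{S/m})=o(1)$.

Now add the copies one at a time. Conditioned on the earlier copies, the algorithm is a program on the remaining $m'\in[m/2,m]$ positions, and Theorem 5.2 applies to the next copy. The total advantage is
$$O\Big(g\cdot\frac Sm\cdot\frac h{t^{1/3}}\Big)+o(1)=O(c_1),$$
a contradiction. ∎

The rest of the paper proves Theorem 5.2. Fix the program, and put
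$$p=S/m,\qquad\ell=\lceil m/K^6\rceil,\qquad\ell'=\lceil m/K^{21}\rceil,\qquad\eta=K^{-6},\qquad\zeta=K^{-26}.$$
Expectations are under $P$ unless stated otherwise.

### 5.2 Lifetimes and Lists

For $i\le j$, define
$$\kappa_{ij}(\nu\mid\mu,e)=P(M_j=\nu\mid M_{i-1}=\mu,\ e_i=e),$$
and let $\kappa_{ij}(\nu\mid\mu)$ be its average over $e$. For any stream put
$$\Lambda_{ij}=\frac{\kappa_{ij}(M_j\mid M_{i-1},e_i)}{\kappa_{ij}(M_j\mid M_{i-1})},\qquad\text{and let}\quad I_{ij}=\mathbb E\ln\Lambda_{ij}=I(e_i;M_j\mid M_{i-1}).$$

Position $i$ is *alive at time $j$* if $\Lambda_{is}>1+1/K$ for every $s\in[i,j]$. It is *durable* if $i+\ell'\le m$ and it is alive at time $i+\ell'$. Let $a(x)$ be the number of durable positions containing the vertex $x$, divided by $D$. Its average $\bar a$ over $x$ is the fraction of positions that are durable.

Write $i^+=\min(i+\ell,m)$. The *list* at time $i$ is the graph
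$$L_i=\big\{e:\mathrm{TV}\big(\kappa_{i,i^+}(\cdot\mid M_{i-1},e),\ \kappa_{i,i^+}(\cdot\mid M_{i-1})\big)>\eta\big\}.$$
It is a function of $M_{i-1}$. Let $b_i(x)$ be the degree of $x$ in $L_i$, divided by $n$. Let $\beta_i$ be the average of $b_i(x)$ over $x$, and let $\bar\beta$ be the average of $\beta_i$ over $i$.

**Lemma 5.3.**

- (a) *For every $j$, $\sum_{i\le j}I_{ij}\le S$. For $1\le s\le m$, $\sum_iI_{i,\min(i+s,m)}\le2Sm/s$.*
- (b) *For $0<\xi\le1$, $P(\Lambda_{ij}>1+\xi)\le16I_{ij}/\xi^2$.*
- (c) *$\mathbb E\bar a=O(K^{23}p)$, $\ \mathbb E\bar\beta=O(K^{18}p)$, and $\mathbb E\bar\beta^2=O(K^{36}p^2)$.*

*Proof.* (a) By the Markov property, $I_{ij}=I(e_i;M_j\mid e_{<i})$. The chain rule bounds the first sum by the entropy of $M_j$. By data processing, $I_{ij}$ is nonincreasing in $j$. Applying the first bound at the end of each block of $s$ positions gives the second.

(b) Since $\mathrm{Hel}^2\le\mathrm{KL}$, we have $\mathbb E(1-\Lambda_{ij}^{-1/2})^2\le I_{ij}$. Also $1-(1+\xi)^{-1/2}\ge\xi/4$.

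(c) The bound on $\bar a$ follows from (a) and (b). Pinsker's and Markov's inequalities give $\mathbb E\beta_i\le\eta^{-2}I_{i,i^+}$, so $\mathbb E\sum_i\beta_i\le2K^{18}S$. The same argument applies to the program started from any state. Thus $\mathbb E[\sum_{j\ge i}\beta_j\mid e_{<i}]\le2K^{18}S$ for every prefix. Since $\beta_i$ is determined by $e_{<i}$,
$$\mathbb E\Big(\sum_i\beta_i\Big)^2\le2\,\mathbb E\sum_i\beta_i\sum_{j\ge i}\beta_j\le8K^{36}S^2.\qquad∎$$

**Lemma 5.4 (Dead Edges).** *For all $\mu,e,\nu$,*
$$P(M_j=\nu,\ i\text{ is not alive at }j\mid M_{i-1}=\mu,\ e_i=e)\le(1+1/K)\,\kappa_{ij}(\nu\mid\mu).$$

*Proof.* Call a state $\omega$ at time $s\in[i,j]$ *neutral* if $\kappa_{is}(\omega\mid\mu,e)\le(1+1/K)\kappa_{is}(\omega\mid\mu)$. Let $r(s,\omega)$ be the probability, starting from $\omega$ at time $s$, of reaching $\nu$ at time $j$ without visiting another neutral state. Splitting according to the *last* neutral state, the left side equals
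$$\sum_{(s,\omega)\text{ neutral}}\kappa_{is}(\omega\mid\mu,e)\,r(s,\omega)\le(1+1/K)\sum_{(s,\omega)\text{ neutral}}\kappa_{is}(\omega\mid\mu)\,r(s,\omega).$$
The last sum adds the probabilities of disjoint sets of paths from $\mu$ to $\nu$. ∎

Let $W_{xy}$ be the number of occurrences of the edge $xy$. Call a stream *regular* if:

1. every vertex occurs in at most $(1+1/K)D$ positions;
2. every vertex occurs in at most $2D|J|/m$ positions of every interval $J$ with $|J|\ge\ell'$;
3. $\|W-\mathbb EW\|\le11\sqrt{DK}$ in operator norm.

Under every $Q_F$, the stream is regular with probability at least $1-m^{-10}$. The first two conditions follow from Chernoff bounds. For the third, under $P$ the matrix $W-\mathbb EW$ is a sum of independent centered symmetric matrices of norm at most $2$, with total variance at most $D$. The matrix Bernstein inequality [Tro12] gives
$$P(\|W-\mathbb EW\|\ge s)\le2n\exp\big(-s^2/(2D+4s/3)\big).$$
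Planting changes at most $K$ positions, which is within the slack of all three bounds.

Irregular streams will contribute $O(K^4m^{-10})=O(p)$ in total to our union bounds. We write $\mathbb E_{\rm reg}$ for expectation restricted to regular streams.

**Lemma 5.5 (Mixing).** *Let $\Gamma=\frac1{mnD}\sum_i\sum_{x,y}a(x)W_{xy}b_i(y)$. Then $\mathbb E[\bar a\bar\beta]$ and $\mathbb E_{\rm reg}\Gamma$ are both $O(K^{-29}p)$.*

*Proof.* Since $\bar a\le1$ and $p\le K^{-120}$,
$$\mathbb E[\bar a\bar\beta]\le\big(\mathbb E\bar a\cdot\mathbb E\bar\beta^2\big)^{1/2}=O(K^{29.5}p^{3/2})=O(K^{-29}p).$$
On a regular stream, $a(x)\le2$ and $b_i(y)\le1$. The entries of $\mathbb EW$ are at most $D/(n-1)$. So condition 3 gives
$$\Gamma\le2\bar a\bar\beta+O\big(\sqrt{K/D}\big)\sqrt{\bar a\bar\beta}.$$
Finally, $\sqrt{K/D}\le K^{-49.5}$, and $\mathbb E\sqrt{\bar a\bar\beta}=O(K^{20.5}p)$ by Cauchy–Schwarz. ∎

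Call a vertex $x$ *$\theta$-exposed* if, for some time $i$ and some vertex $y$ with $b_i(y)\le\zeta$, more than $8\theta D$ positions hold an edge $xy'$ with $yy'\in L_i$.

**Lemma 5.6 (Few Vertices Are Ever Exposed).** *Let $1/K\le\theta\le1$, and let $Z$ be the fraction of vertices that are $\theta$-exposed. Then $\mathbb E_{\rm reg}Z=O(p/\theta^2)$.*

*Proof.* Cover $[m]$ by at most $2/\theta$ intervals of length $\lceil\theta m\rceil$, and fix one of them, $J$. On a regular stream, a vertex exposed at a time in $J$ has more than $4\theta D$ of its witnessing positions outside $J$.

Condition on the edges in $J$. Each of the at most $2^S$ candidates for the state just before $J$ determines all lists $L_i$ with $i\in J$. Fix a candidate, $r$ distinct vertices $x$, and for each of them a pair $(i,y)$ with $i\in J$ and $b_i(y)\le\zeta$. These choices define a fixed set of at most $r\zeta n$ edges $xy'$.

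The number of positions outside $J$ that fall in this set is binomial with mean at most $2r\zeta D$. For the choices to be witnesses, it must be at least $2r\theta D$, since a position serves at most two vertices. This is more than six times the mean, so it has probability at most $2^{-2r\theta D}$.

By a union bound, the probability that the stream is regular and $r$ vertices are exposed during $J$ is at most
$$2^S(n^2m)^r\,2^{-2r\theta D}\le2^{S-r\theta D}.$$
Their expected number is therefore at most $S/(\theta D)+2=O(S/(\theta D))$. Sum over the intervals and divide by $n=2m/D$. ∎

### 5.3 A Censored Stream

Order $E(H)$ by $\pi$. The *successor* of an edge is the next edge in this order, and the *gap* of an edge is the distance from its position to its successor's. The last edge has infinite gap. Let $E_v$ be the set of edges of $H$ at $v$. A *star* is a subset of some $E_v$.

We define a law $R$ intermediate between $P$ and $Q$. Draw $z$ and $\pi$, fill the positions outside the image of $\pi$ with independent uniform edges, and proceed in time order. On reaching position $\pi(f)$:

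1. *Mark* the predecessor of $f$ if it was inserted and its position is alive at time $\pi(f)-1$. Let $A_f$ be the set of edges marked so far.
2. If $A_f$ is a star and $f$ forms no triangle with two edges of $A_f$, *insert* $f$ by setting $e_{\pi(f)}=z(f)$. Otherwise *skip* $f$ and use a uniform edge.

The *record at $f$* consists of $z$, $\pi$, $A_f$, and the states $M_{\pi(f')-1}$ for all $f'$ up to and including $f$. It determines all earlier records. Under $Q_F$ we define marks and records in the same way, regarding exactly the edges of $F$ as inserted.

**Lemma 5.7 (Domination).** *Let $F\subseteq E_v$. Every record at $f$ with $A_f\subseteq F$ is at most $3$ times as likely under $R$ as under $Q_F$.*

*Proof.* Given $z$ and $\pi$, both probabilities factor over the intervals between consecutive positions of $H$. Along such a record, $R$ inserts every edge of $F$, so these edges contribute equal factors. A skipped edge also contributes equal factors. An inserted edge outside $F$ is unmarked, so by Lemma 5.4 it loses a factor of at most $1+1/K$. There are at most $K$ such edges. ∎

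**Lemma 5.8 (Removing Leaves).** *Let $F'\subseteq F\subseteq E_v$. Let $\mathcal D$ be an event that implies regularity and does not depend on $z(u)$ or $\pi(vu)$ for any $vu\in F\setminus F'$. Then $Q_F(\mathcal D)=O(Q_{F'}(\mathcal D))$.*

*Proof.* The density of $Q_F$ relative to $Q_{F'}$ is $\prod_{f\in F\setminus F'}N\cdot\mathbf 1[e_{\pi(f)}=z(f)]$. Condition on the stream and on all other labels and positions, and reveal the pairs $(z(u),\pi(vu))$ one at a time. By condition 1 of regularity, each factor has conditional mean at most
$$\frac{N(1+1/K)D}{(n-K)(m-K)}\le1+\frac2K.\qquad∎$$

We will also use that under $Q_{\{f\}}$ the stream is uniform and independent of $\pi$.

### 5.4 Censoring Rarely Matters

Let $f_0$ be the first marked edge, if there is one, and let $f_1$ be its successor. Call the edges after $f_0$ *late*. Call $f$ *listed* if $z(f)\in L_{\pi(f)}$.

For a fixed choice of $(f_0,f_1)$, apply Lemma 5.7 with $F=\{f_0\}$ and then Lemma 5.3. The probability of this choice is
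$$O\Big(\frac1{m^2}\sum_{i<j}K^2I_{i,j-1}\Big)=O(K^2p).\tag{2}$$
Hence
$$R(\text{some edge is marked})=O(K^4p).\tag{3}$$

Consider four bad events.

- **(B1)** Some late edge has gap at most $\ell$.
- **(B2)** Some late unlisted edge with gap greater than $\ell$ is marked.
- **(B3)** The gap of $f_0$ is at most $\ell'$, and some listed edge $f$ has $A_f=\{f_0\}$.
- **(B4)** For some $v$ and some listed edge $f=ww'\notin E_v$, the set $A_f$ is contained in $E_v$ but in neither $\{vw\}$ nor $\{vw'\}$, and all its edges occupy durable positions.

**Lemma 5.9.** *Each of (B1), (B2) and (B3) has probability $O(p)$ under $R$.*

*Proof.* (B1) Fix $f_0$, $f_1$, the late edge $f$, and its successor $f'$. Then $f'\notin\{f_0,f_1\}$. In the calculation of (2), the position of $f'$ is therefore free, and it falls within $\ell$ steps after $\pi(f)$ with probability $O(K^{-6})$. Summing over the at most $K^4$ choices gives $O(p)$.

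(B2) Suppose such an edge is inserted at position $i$. Marking it requires $\Lambda_{i,i+\ell}>1+1/K$. Since it is unlisted, this has conditional probability at most $(K+1)\eta$. By (3), the expected number of late edges is $O(K^5p)$.

(B3) Fix $f_0,f_1,f$ and pass to $Q_{\{f_0\}}$ by Lemma 5.7. Write $j=\pi(f_0)$ and $i=\pi(f)$. At least one endpoint of $f$ is outside $f_0$. So, given the stream and $\pi$, the edge $f$ is listed with probability $O\big(\beta_i+\sum_{x\in e_j}b_i(x)\big)$.

Given $\pi(f_1)$ and $i$, the position $j$ must lie in a fixed interval $J$ of length $\ell'$. On a regular stream, $\sum_{j\in J}\sum_{x\in e_j}b_i(x)\le4\ell'\beta_i$. The probability is thus $O(\ell'/m)\,\mathbb E\bar\beta=O(K^{-3}p)$. There are at most $K^3$ choices. ∎

**Lemma 5.10.** *$R(\mathrm{B4})=O\big(p\,(1+\sum_vt_v^{2/3})\big)$.*

*Proof.* We split according to whether $f$ closes a marked wedge.

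**Case 1: one of $vw,vw'$ is not in $A_f$.** Say $vw'\notin A_f$. Then $A_f$ contains an edge $vu$ with $u\notin\{w,w'\}$. There are $O(K^2)$ choices of $v,u,w,w'$; fix one.

Apply Lemma 5.7 with $F=E_v\setminus\{vw'\}$. Keep only the conditions that $\pi(vu)$ is durable and $f$ is listed. By Lemma 5.8, pass to $F'=\{vu,vw\}\cap E(H)$.

Now $z(w')$ is a uniform unused label, so $f$ is listed with conditional probability $O(b_{\pi(f)}(z(w)))$. If $vw\notin E(H)$, then $z(w)$ is also a uniform unused label, and the probability is $O(\mathbb E[\bar a\bar\beta])$. Otherwise we use the density of $Q_{F'}$ relative to $P$, which gives
$$O\Big(\frac{N^2}{n^3m^3}\Big)\,\mathbb E_{\rm reg}\sum_i\sum_{x,y}D\,a(x)\,W_{xy}\,b_i(y)=O(\mathbb E_{\rm reg}\Gamma).$$
By Lemma 5.5, Case 1 contributes $O(p)$.

**Case 2: both $vw$ and $vw'$ are in $A_f$.** Fix $v$ with $t_v\ge1$, and put $\theta=t_v^{-1/3}\ge1/K$. Split the event according to the first edge $f$ at which it occurs for this $v$. The parts are disjoint, and each is determined by the record at $f$. So Lemma 5.7 bounds the whole event by $3$ times its probability under $Q_{E_v}$.

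Under that law, Lemmas 5.8 and 5.6 show that the stream is regular with $z(v)$ being $\theta$-exposed with probability $O(p/\theta^2)$. We pay this once for $v$.

Suppose $z(v)$ is not exposed. Fix one of the $2t_v$ ordered pairs $(w,w')$, named so that $vw'$ arrives before $vw$. By Lemma 5.8 with $F'=\{vw,vw'\}$, its contribution is $O(n/m^3)$ times the $\mathbb E_{\rm reg}$-expected number of tuples $(x,j',j,i)$ such that

- $e_{j'}=xy'$ and $e_j=xy$, where $yy'\in L_i$;
- $j'$ is durable and $j'+\ell'<j<i$;
- $x$ is not $\theta$-exposed.

Here we use one more property of (B4), which we now add to its definition: **every edge of $A_f$ has gap greater than $\ell'$.** A marked edge with such a gap is automatically durable. With this convention, (B4) is determined by the record at $f$ in both cases, and $j>j'+\ell'$. Lemma 5.11 verifies (B4) in this form.

Every tuple belongs to one of three classes.

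*(i) $b_i(y)>\zeta$ or $b_i(y')>\zeta$.* Both $vw$ and $vw'$ lie in $A_f$, so we may also require $j$ to be durable. Bound the indicator by $(b_i(y)+b_i(y'))/\zeta$, and in each term keep only the durability of the other position. The contribution is $O(\mathbb E_{\rm reg}\Gamma/\zeta)=O(K^{-3}p)$.

*(ii) $b_i(y')\le\zeta$ and $\Lambda_{j,i-1}\le2$.* Drop the conditions of regularity and non-exposure, and condition on $e_{<j}$. This determines $\mu=M_{j-1}$, the edge $e_{j'}$, and whether $j'$ is durable. For each endpoint $x$ of $e_{j'}$, the remaining conditions have probability at most
$$\frac1N\sum_\nu\sum_y2\,\kappa_{j,i-1}(\nu\mid\mu)\,\mathbf 1\big[yy'\in L_i\text{ and }b_i(y')\le\zeta\text{ in state }\nu\big]\le\frac{2\zeta n}N.$$
Summing over $j'$, $j$ and $i$, the contribution is $O(\zeta\,\mathbb E\bar a)=O(K^{-3}p)$.

*(iii) $b_i(y)\le\zeta$ and $\Lambda_{j,i-1}>2$.* For each $i$, Lemma 5.3 bounds the expected number of such $j$ by $16S$. Each $j$ gives two choices of $x$. Since $x$ is not exposed, each choice gives at most $8\theta D$ values of $j'$. The contribution is $O(n/m^3)\cdot mS\theta D=O(p\theta)$.

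Case 2 therefore has probability
$$O\big(p\,(\theta^{-2}+t_v\theta+t_vK^{-3})\big)=O\big(p\,t_v^{2/3}\big)$$
at $v$. Sum over $v$. ∎

**Lemma 5.11.** *The laws of $M_m$ under $Q$ and $R$ have distance $O\big(p\,(1+\sum_vt_v^{2/3})\big)$.*

*Proof.* Suppose no bad event occurs. By (B1) and (B2), every late edge has gap greater than $\ell$, and every marked late edge is listed.

We claim that no listed edge $f$ has $A_f\cup\{f\}$ a non-star. Otherwise take the first one. Then $A_f$ is a nonempty star, because a marked edge that destroyed this property would be an earlier example. Let $A_f\subseteq E_v$ and $f=ww'$. Since $A_f\cup\{f\}$ is not a star, $f\notin E_v$, and $A_f$ is contained in neither $\{vw\}$ nor $\{vw'\}$.

The first listed late edge $f^*$ has $A_{f^*}=\{f_0\}$. Since (B3) fails, $f_0$ has gap greater than $\ell'$. The other edges of $A_f$ are late, so they do too. Thus (B4) occurs, a contradiction.

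It follows that every skipped edge is late, unlisted, and has gap greater than $\ell$. Couple $Q$ and $R$ using the same $z$, $\pi$ and uniform edges, with one exception. When such an edge is skipped at position $i$, couple the two states at time $i^+$ optimally. They differ with probability at most $\eta$. Skipped edges are never marked, so the intermediate states do not affect later decisions.

The coupling fails with probability at most that of the bad events plus $\eta\cdot O(K^5p)$. Apply Lemmas 5.9 and 5.10. ∎

### 5.5 The Censored Stream Looks Uniform

**Lemma 5.12.** *The laws of $M_m$ under $R$ and $P$ have distance $O(p)$.*

*Proof.* Define
$$\phi_i(\mu,e)=\frac{R(M_{i-1}=\mu,\ \text{an edge is inserted at position }i,\ e_i=e)}{P(M_{i-1}=\mu)/N}.$$
Let $\psi_i$ be $\phi_i$ minus its average over $e$. When nothing is inserted, $e_i$ is uniform. Therefore
$$N\cdot R(M_{i-1}=\mu,\ e_i=e)=R(M_{i-1}=\mu)+P(M_{i-1}=\mu)\,\psi_i(\mu,e).$$
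Unrolling this recurrence gives
$$R(M_m=\nu)-P(M_m=\nu)=\mathbb E\Big[\mathbf 1[M_m=\nu]\sum_i\psi_i(M_{i-1},e_i)\Big].\tag{4}$$
The summands are martingale differences under $P$. We bound their size and then their variance.

**Size.** If $f$ is inserted, then $A_f\subseteq E_v\setminus\{vw\}$ for some $v$ and some endpoint $w\ne v$ of $f$. There are $O(K^2)$ choices of $f$, $v$ and $w$. Fix one, and write $f=ww'$. By Lemmas 5.7 and 5.8, on regular streams we may pass to $Q_{F'}$, where $F'=E_v\cap\{vw'\}$.

Under $Q_{F'}$ the stream is uniform. Given a regular stream, $z(w')$ takes each value with probability at most $2/n$. After that, $z(w)$ and $\pi(f)$ are uniform among the unused values. So this choice contributes $O(1/m)$ to $\phi_i(\mu,e)$.

Put $\phi_i'=\min(\phi_i,CK^2/m)$ for a large constant $C$. Only irregular streams contribute to the excess, so
$$\sum_i\mathbb E[\phi_i-\phi'_i]=O(K^2m^{-10}).\tag{5}$$

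**Variance.** Let $h=|E(H)|$ and $Y_f=(\pi(f),M_{\pi(f)-1},z(f))$. Let $\rho_f$ be the law of $Y_f$ under $R$, restricted to the event that $f$ is inserted. Let $\sigma_f$ be its law under $P$. Then
$$\sum_i\mathbb E\big(\sqrt{\phi_i}-\sqrt{h/m}\big)^2=\mathrm{Hel}^2\Big(\sum_f\rho_f,\sum_f\sigma_f\Big)\le\sum_f\mathrm{Hel}^2(\rho_f,\sigma_f).\tag{6}$$

The processes $R$ and $Q$ agree until the first mark. By (3), $\rho_f$ is within $O(K^4p)$ in $\mathrm{Hel}^2$ of the law of $Y_f$ under $Q$.

To compare $Q$ with $P$, fix $\pi$ and replace the planted edges before $f$ by uniform ones, earliest first. Suppose the edge being replaced has position $i$ and its successor has position $j$. The stream before $i$ is already uniform and independent of $z$. So the replacement changes the law of $(z,M_{j-1})$ by at most $I_{i,j-1}$ in $\mathrm{Hel}^2$, and the later evolution is the same channel in both cases. As in (2), these quantities sum to $O(K^2p)$ on average over $\pi$. The triangle inequality and Cauchy–Schwarz give a total of $O(K^3p)$.

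Thus (6) is $O(K^5p)$. Since $\phi_i'$ and $h/m$ are both at most $CK^2/m$,
$$\sum_i\mathbb E(\phi_i'-h/m)^2=O(K^2/m)\cdot O(K^5p)=O(K^7p^2/S)=O(p^2).$$
Martingale differences are orthogonal. Together with (5), this gives $\mathbb E\big|\sum_i\psi_i\big|=O(p)$, and (4) completes the proof. ∎

Lemmas 5.11 and 5.12 prove Theorem 5.2, and hence Theorems 5.1 and 1.1. Corollary 1.2 follows from Theorem 5.1 when $a<1$ and from Theorem 3.2 when $a>3/4$.
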